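# A short proof that the faces of the cosmohedron are the Matryoshkas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardila-Mantilla, Arkani-Hamed, Figueiredo and Vazão proved that the face lattice of the cosmohedron is anti-isomorphic to the poset of Matryoshkas of a polygon. We prove this directly from the defining inequalities. An uncrossing argument shows that the inequalities tight at any point form a Matryoshka, and linear programming duality shows that every Matryoshka occurs. Beyond basic facts about polytopes, the only outside result used is Farkas' lemma. The proof also improves the constant in the smallness hypothesis from 24 to 9, and we show that 9 is optimal.

## 1. Statement and background

### Matryoshkas

Let $\Pi$ be a convex polygon with vertices $0,1,\dots,n+1$ in cyclic order, where $n\ge2$. A *subpolygon* is the convex hull of at least three vertices of $\Pi$. Two subpolygons *overlap* if their interiors meet. A *dissection* is a set, possibly empty, of pairwise noncrossing diagonals. It cuts $\Pi$ into subpolygons, called its *cells*.

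A *Matryoshka* is a set $M$ of subpolygons, containing $\Pi$, in which every non-minimal member $P$ is subdivided by its *children*. These are the maximal members of $M$ properly contained in $P$. Put
$$\mathcal D(M)=\{\text{dissections all of whose cells belong to }M\}.$$
We use two immediate properties.

* **(M1)** Overlapping members of $M$ are nested. Indeed, two non-nested members lie in different children of a minimal member containing both.
* **(M2)** Every member of $M$ is a cell of some dissection in $\mathcal D(M)$. To reach it, start from the empty dissection and repeatedly replace a cell by its children.

By (M2), $M\subseteq N$ if and only if $\mathcal D(M)\subseteq\mathcal D(N)$.

### The cosmohedron

Take a real variable $X_d=X_{rs}$ for each diagonal $d=rs$ with $r<s$, and set $X_{rs}=0$ when $rs$ is a side of $\Pi$. Fix numbers $A_{rs}>0$, and let $H$ be the affine space defined by
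$$X_{rs}+X_{r+1,s+1}-X_{r,s+1}-X_{r+1,s}=A_{rs}\qquad(0\le r,\ \ r+2\le s\le n).\tag{1}$$

Fix also a real function $B$ on subpolygons, with $B(\Pi)=0$. We require $B$ to be *convex*, meaning that
$$B(P)+B(Q)<B(P\cap Q)+B(P\cup Q)\tag{2}$$
whenever $P,Q$ are not nested and $P\cap Q$, $P\cup Q$ are subpolygons. Any strictly convex function of the number of vertices $|P|$ satisfies (2).

The *slack* of a dissection $C$ is the affine function
$$\sigma_C(X)=\sum_{d\in C}X_d-\sum_{P\text{ a cell of }C}B(P).$$
In particular $\sigma_\emptyset=0$. The *cosmohedron* is
$$K=\{X\in H:\ \sigma_C(X)\ge0\text{ for every dissection }C\}.$$
Write $\alpha=\min A_{rs}$ and $\beta=\max_P|B(P)|$.

**Theorem.** *If $\alpha>9\beta$, then $K$ is a polytope of dimension $n-1$, and*
$$M\longmapsto F_M=\{X\in K:\ \sigma_C(X)=0\text{ for all }C\in\mathcal D(M)\}$$
*is an anti-isomorphism from the Matryoshkas, ordered by inclusion, onto the nonempty faces of $K$.*

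Adjoining a top element to match the empty face gives the anti-isomorphism of lattices in [2, Theorem 1.1]. Section 5 compares our conventions with those of [2].

### Previous work

The space $H$ comes from the associahedron of Arkani-Hamed, Bai, He and Yan [3]. Arkani-Hamed, Figueiredo and Vazão [1] introduced the cosmohedron and conjectured its face structure.

Ardila-Mantilla, Arkani-Hamed, Figueiredo and Vazão [2] proved the conjecture under a hypothesis that, in our notation, gives $\alpha>24\beta$. They asked for the optimal constant [2, §4.2.4]. To my knowledge theirs is the only previous proof. It has four stages:

1. Encode Matryoshkas as bracketed trees.
2. Glue bracket-associahedral fans into the cones of the associahedral fan, and prove that the result is a complete fan with the right face poset.
3. Build vertices from Loday's associahedron and Devadoss's graph associahedra, and identify the normal fan of their convex hull.
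4. Compute the facet inequalities of this polytope and transport them to $H$.

In related work, Frost and Lotter [7] study refinements of nested set fans that generalize the cosmohedral fan. Backman and Castillo [4] express the cosmohedron as a signed Minkowski sum of truncations of Loday's associahedron. Generalized cosmohedra are proposed in [6, 8].

### What is new

The proof in Sections 2–4 replaces all four stages. It constructs no fan and no vertices, and it uses no theorem about associahedra, graph associahedra or generalized permutahedra. Faces of all dimensions are treated at once, so the fact that $K$ is not simple causes no extra work. The constant 9 and its optimality are also new.

The tools are classical. Uncrossing tight constraints goes back to Edmonds [5], and strict complementarity to Goldman and Tucker [9]. Summing (1) over a rectangle is from [3]. Lemma 3 is the familiar uniqueness of noncrossing expansions; see [7, §2] for a general version. The rule in Lemma 5 for reading a Matryoshka from weights is suggested by the cones of [2]. All of these ingredients are proved below in the form needed.

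## 2. Preliminaries

### Inserting a diagonal

If $d$ is a diagonal of a subpolygon $P$ and cuts it into $P'$ and $P''$, put
$$\delta(d,P)=B(P')+B(P'')-B(P).$$
Then $\delta(d,P)\le3\beta$. If $P$ is a cell of $C$, the definition of slack gives
$$\sigma_{C\cup\{d\}}=\sigma_C+X_d-\delta(d,P).\tag{3}$$

**Lemma 1.** *If $d$ is a diagonal of $P$ and $P\subsetneq Q$, then $\delta(d,Q)<\delta(d,P)$.*

*Proof.* Let $d$ cut $Q$ into $Q'\supseteq P'$ and $Q''\supseteq P''$. Enlarging one side of $d$ at a time, we may assume $Q''=P''$. Then $P$ and $Q'$ are not nested, their intersection is $P'$, and their union is $Q$. So (2) gives $B(Q')-B(Q)<B(P')-B(P)$. Add $B(P'')$ to both sides. ∎

### Coordinates on $H$

Let $i<j<k<l$ be vertices. Summing (1) over $i\le r<j$ and $k\le s<l$ telescopes to
$$X_{ik}+X_{jl}-X_{jk}-X_{il}=\sum_{i\le p<j}\ \sum_{k\le q<l}A_{pq}\ \ge\ \alpha.\tag{4}$$

Put $x_i=X_{0,i+1}-X_{0,i}$ for $1\le i\le n$. Then
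$$X_{rs}=\sum_{r<i<s}x_i+\sum_{0\le p<r<q<s}A_{pq},\qquad x_1+\dots+x_n=0.\tag{5}$$
This is immediate if $r=0$ or $s=r+1$, and otherwise it is (4) for the vertices $0,r,r+1,s$. Conversely, substitution shows that (5) defines a point of $H$ for every $x\in\mathbb R^n$ with sum zero. So (5) parametrizes $H$, and $\dim H=n-1$.

**Lemma 2.** *$K$ is a polytope of dimension $n-1$.*

*Proof.* At $x=(\alpha/2,0,\dots,0,-\alpha/2)$, formula (5) gives $X_d\ge\alpha/2>3\beta$ for every diagonal $d$. By (3), every nonempty dissection has positive slack there. So $K$ has nonempty interior in $H$.

The inequalities $\sigma_{\{d\}}\ge0$ bound each $X_d$ below. For $1\le i<n$ we have
$$X_{0,i+1}=x_1+\dots+x_i,\qquad X_{i,n+1}=\text{const}-(x_1+\dots+x_i).$$
Hence all partial sums of $x$ are bounded on $K$, and $K$ is bounded. ∎

**Lemma 3.** *Let $y,y'$ be nonnegative weights on the diagonals, each supported on a dissection. If $\sum_d(y_d-y'_d)X_d$ is constant on $H$, then $y=y'$.*

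*Proof.* Subtracting the coordinatewise minimum from both, we may assume that their supports $C,C'$ are disjoint. Put $h_i=\sum_{r<i<s}y_{rs}$ for $1\le i\le n$, and define $h'$ likewise. By (5), $h_i-h'_i$ is independent of $i$.

Let $R$ be the cell of $C$ containing the side $\{0,n+1\}$, and define $R'$ likewise. We have $h_i\ge0$, with equality exactly when $i$ is a vertex of $R$. Since $R$ has a third vertex, $\min h=0$, and similarly $\min h'=0$. Thus $h=h'$, and so $R=R'$.

A side of $R$ that is a diagonal of $\Pi$ would lie in $C\cap C'=\emptyset$. Therefore $R=\Pi$ and $C=C'=\emptyset$. ∎

## 3. The tight inequalities form a Matryoshka

For $X\in K$, call a dissection $C$ *tight* if $\sigma_C(X)=0$. Let $\mathcal T(X)$ be the set of tight dissections.

**Proposition 4.** *Let $X\in K$, and let $M$ be the set of all cells of tight dissections. Then $M$ is a Matryoshka and $\mathcal T(X)=\mathcal D(M)$.*

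*Proof.* All slacks below are evaluated at $X$, so they are nonnegative.

**Step 1: tight dissections do not cross.** If $d$ belongs to a tight dissection, deleting $d$ cannot decrease the slack. By (3), $X_d\le3\beta$.

Suppose that $ik$ and $jl$, with $i<j<k<l$, each belong to a tight dissection. Those of $jk$ and $il$ that are diagonals form a dissection with at most three cells. Its inequality gives $X_{jk}+X_{il}\ge-3\beta$. Now (4) yields $\alpha\le9\beta$, a contradiction.

**Step 2: unions of tight dissections are tight, and overlapping members of $M$ are nested.** Let $C,D$ be tight. By Step 1, $C\cup D$ is a dissection.

List $D\setminus C$ in any order as $d_1,\dots,d_m$. Insert these diagonals one at a time into $C$, ending at $C\cup D$. Also insert them one at a time into $C\cap D$, ending at $D$. Let $P_t$ and $Q_t$ be the cells cut by $d_t$ in the first and second process respectively. Then $P_t\subseteq Q_t$. Since $\sigma_C=\sigma_D=0$, equation (3) gives
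$$0\ \le\ \sigma_{C\cup D}+\sigma_{C\cap D}=\sum_{t=1}^m\bigl(\delta(d_t,Q_t)-\delta(d_t,P_t)\bigr).$$
By Lemma 1, each summand is negative unless $P_t=Q_t$. Hence $P_t=Q_t$ for all $t$, and $C\cup D$ is tight.

Now let a cell $P$ of $C$ overlap a cell $Q$ of $D$. If $D$ contains no diagonal of $P$, then $P$ is a cell of $C\cup D$, so $P\subseteq Q$. Otherwise, choose the order so that $d_1$ is a diagonal of $P$. Then $P=P_1=Q_1$ is a cell of $C\cap D$, so $Q\subseteq P$.

**Step 3: $M$ is a Matryoshka.** The empty dissection is tight, so $\Pi\in M$. Suppose $P\in M$ properly contains a cell of a tight dissection $D$. Then no cell of $D$ contains $P$. By Step 2, every cell of $D$ overlapping $P$ is properly contained in $P$. Thus the children of $P$ cover $P$. They do not overlap one another, again by Step 2.

**Step 4: $\mathcal T(X)=\mathcal D(M)$.** The inclusion $\subseteq$ holds by definition. Conversely, let $E\in\mathcal D(M)$. The union $U$ of all tight dissections is tight by Step 2. Each diagonal in $E$ is a side of a cell of a tight dissection, so $E\subseteq U$.

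Pass from $E$ to $U$ by subdividing the cells $P$ of $E$ one at a time. By (3), the change in slack caused by subdividing $P$ does not depend on the dissection outside $P$. This change is nonnegative, because $P$ is also a cell of a tight dissection, whose slack cannot decrease. Therefore $\sigma_E\le\sigma_U=0$, and $E$ is tight. ∎

## 4. Every Matryoshka occurs

Say that an affine function $\ell$ on $H$ has *type* $M$, for a Matryoshka $M$, if
$$\ell=\text{const}+\sum_{C\in\mathcal D(M)}\lambda_C\,\sigma_C\qquad\text{with all }\lambda_C>0.$$

**Lemma 5.** *An affine function has at most one type.*

*Proof.* Suppose $\ell$ has type $M$. Expanding the slacks gives
$$\ell=\text{const}+\sum_d y_dX_d,\qquad y_d=\sum_{C\in\mathcal D(M),\ d\in C}\lambda_C\ \ge0.$$
The support of $y$ consists of sides of members of $M$, and these do not cross, by (M1). So $\ell$ determines $y$, by Lemma 3. We show that $y$ determines $M$.

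For non-minimal $P\in M$, let $E_P$ be the set of diagonals that cut $P$ into its children. Suppose $C\in\mathcal D(M)$ contains a diagonal of some $P\in M$. Then no cell of $C$ contains $P$. By (M1), each cell of $C$ overlapping $P$ lies in a child of $P$. Hence
$$C\text{ contains a diagonal of }P\quad\Longrightarrow\quad P\text{ is non-minimal and }E_P\subseteq C.\tag{6}$$

If $P$ is minimal, (6) shows that $y$ vanishes on all diagonals of $P$. If $P$ is non-minimal, (6) shows that $y_e\ge y_d$ for every $e\in E_P$ and every diagonal $d$ of $P$. Moreover, some dissection in $\mathcal D(M)$ has all the children of $P$ as cells: use (M2) and subdivide $P$. So $y_e>0$, and $y_e>y_d$ when $d\notin E_P$.

Thus $M$ is recovered by the following rule, applied recursively starting from $P=\Pi$. If $y$ vanishes on all diagonals of $P$, stop. Otherwise, cut $P$ along its diagonals of maximum weight to obtain its children. ∎

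**Proposition 6.** *For every Matryoshka $M$ there is a point $X\in K$ with $\mathcal T(X)=\mathcal D(M)$.*

*Proof.* The function $\ell=\sum_{C\in\mathcal D(M)}\sigma_C$ has type $M$. Let $X$ be the average of the vertices of $K$ that minimize $\ell$. By Proposition 4, $\mathcal T(X)=\mathcal D(N)$ for some Matryoshka $N$.

Put $g=\sum_{C\in\mathcal D(N)}\sigma_C$. This function is nonnegative on $K$ and vanishes at $X$, so it vanishes at every vertex minimizing $\ell$. Since $K$ has finitely many vertices, those same vertices minimize $\ell-\varepsilon g$ for small $\varepsilon>0$. Hence so does $X$.

By Farkas' lemma, an affine function minimized over a polyhedron at $X$ is a constant plus a nonnegative combination of the slacks that vanish at $X$ [10, Chapter 7]. Applying this to $\ell-\varepsilon g$ gives
$$\ell=\text{const}+\sum_{C\in\mathcal D(N)}(\mu_C+\varepsilon)\,\sigma_C,\qquad\mu_C\ge0.$$
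So $\ell$ also has type $N$, and $N=M$ by Lemma 5. ∎

**Proof of the Theorem.** By Lemma 2, $K$ is a polytope of dimension $n-1$. As for any polytope given by inequalities, its nonempty faces are anti-isomorphic to the sets $\mathcal T(X)$, $X\in K$, ordered by inclusion. The set $\mathcal T(X)$ corresponds to the face on which those inequalities are tight. By Propositions 4 and 6, these sets are exactly the sets $\mathcal D(M)$. Finally, $\mathcal D(M)\subseteq\mathcal D(N)$ if and only if $M\subseteq N$. ∎

## 5. Complements

Nothing in this section is needed for the proof above.

### Conventions

The parameters of [2] are related to ours by $A_{rs}=a_{r,s+1}$ and $B=-\varepsilon b$. The hypothesis there is $\varepsilon<\min a/(24\max|b|)$, which implies $\alpha>24\beta$. Written in the coordinates $x$ of (5), our inequalities are those of the polytope $\mathrm{Cosmo}_{n-1}(\mathsf a,\mathsf b)$ in [2, §4.2.3], up to a translation. So the Theorem covers both embeddings considered there.

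The definition of $\mathrm{AFV}_{n-1}$ in [2, §4.2.4] also lists the inequalities $X_d\ge0$, which the identification with $\mathrm{Cosmo}_{n-1}$ treats as redundant. They follow from $\sigma_{\{d\}}\ge0$ whenever $\delta(d,\Pi)\ge0$, and in particular whenever $B\ge0$. We omit them in order to allow $B$ of either sign. For $B\le0$ they would imply all the other inequalities and leave only the associahedron.

The normalization $B(\Pi)=0$ is also used in [2, §4.2.3]. To drop it, add $B(\Pi)$ to every slack. The only change in the proof is that $-3\beta$ becomes $-4\beta$ in Step 1, so $\alpha>10\beta$ suffices.

### The normal fan and the vertices

By (6), every dissection in $\mathcal D(M)$ is obtained from the empty one by repeatedly replacing a cell by its children. So $\mathcal D(M)$ consists of the sets $\bigcup_{P\in I}E_P$, where $I$ is an upward closed set of non-minimal members of $M$.

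The inner normal cone of $F_M$ is generated, modulo constants, by the functions $\sum_{d\in C}X_d$ with $C\in\mathcal D(M)$. It therefore equals
$$\Bigl\{\ \sum_{P\in M\text{ non-minimal}}t_P\sum_{d\in E_P}X_d\ :\ t_P\ge t_Q\ge0\text{ whenever }P\supseteq Q\ \Bigr\}.$$
In the coordinates $h$ of Lemma 3, the coefficient of $X_d$ is the jump of $h$ across $d$. These are thus the cones of the cosmohedral fan of [2], up to the overall sign that distinguishes inner from outer normals.

If $M$ is maximal, each $E_P$ is a single diagonal $d_P$. By (3), the equations $\sigma_C=0$ for $C\in\mathcal D(M)$ are equivalent to
$$X_{d_P}=\delta(d_P,P)\qquad(P\in M\text{ non-minimal}).$$
The vertex $F_M$ is the unique solution of these equations in $H$.

### The constant 9 is optimal

**Proposition 7.** *Let $n\ge6$ and $0<\kappa<9$. There are positive $A$ and convex $B$, with $B(\Pi)=0$ and $\alpha>\kappa\beta$, such that $F_M$ is empty for some Matryoshka $M$.*

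*Proof.* Let every $A_{rs}$ equal a number $\alpha$ with $\kappa<\alpha<9$. Define the convex sequence
$$\varphi(3)=1,\qquad\varphi(4)=\dots=\varphi(n+1)=-1,\qquad\varphi(n+2)=0.$$
For $\eta>0$, put $B(P)=\varphi(|P|)+\eta\,(n+2-|P|)^2$. This is a strictly convex function of $|P|$ that vanishes on $\Pi$. Since $\beta=1+O(\eta)$, we have $\alpha>\kappa\beta$ for small $\eta$.

The dissection $C=\{14,05\}$ has cells $L$, $Q$, $R$ with vertex sets $\{1,2,3,4\}$, $\{0,1,4,5\}$ and $\{0,5,\dots,n+1\}$. On each of them, $B=-1+O(\eta)$. Let $M$ consist of $\Pi$, these three cells, and the triangles $014$ and $045$.

Suppose $X\in F_M$. Then $\sigma_C(X)=0$, so $X_{14}+X_{05}=-3+O(\eta)$. By (3), both diagonals $d=04$ and $d=15$ of $Q$ satisfy $X_d\ge\delta(d,Q)=3+O(\eta)$. Now (1) gives
$$\alpha=X_{04}+X_{15}-X_{05}-X_{14}\ \ge\ 9-O(\eta),$$
which is false for small $\eta$. ∎

So the Theorem fails if 9 is replaced by any smaller constant.
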